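\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
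\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Uniqueness for the signature of a multi-index rough path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we prove that a multi-index rough path is determined by its signature up to tree-like equivalence. This holds for every H\"older exponent, and the path need not be geometric. The proofs known for words and rooted trees do not apply, because the Lie algebra of multi-indices is not free. The main idea is to use the order of the real line to find increments of a loop that see the vector field at one point only, and then to show by differential algebra that one of them is trivial. As a consequence, multi-indices retain the whole signature of a geometric rough path of regularity above $1/5$ and of a branched rough path of regularity above $1/3$. Both exponents are sharp.
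\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multi-indices were proposed in \cite{OSSW} as a way of expanding the solution of a scalar singular equation in products of derivatives of its nonlinearity, without using trees. Their Hopf algebra was constructed in \cite{LOT}. For ordinary differential equations, they span the free Novikov algebra \cite{DL} and they support a theory of $B$-series \cite{BEH}. Explicit formulae for their coproducts were found by Zhu, Gao and Manchon \cite{ZGM} and by Bruned and Hou \cite{BH}. Rough paths over this Hopf algebra were defined in \cite{Lin}, and it is shown in \cite{BBH} that they suffice for solving the scalar equation
\begin{equation}\label{rde}
dy_t=\sum_{i=1}^d f_i(y_t)\,dX^i_t,\qquad y_t\in\R .
\end{equation}

One attraction of this formalism is its size. There are $e^{O(\sqrt n)}$ multi-indices of order $n$, against exponentially many words or trees. It is natural to ask how much of the driver survives this compression. For words and trees, the answer is the uniqueness theorem: the signature, which is the total increment of the path at all orders, forgets only the parametrisation and the tree-like excursions. It is due to Chen \cite{Chen} for piecewise regular paths, to Hambly and Lyons \cite{HL} for paths of bounded variation (see \cite{STT} for a recent elementary proof), to Boedihardjo, Geng, Lyons and Yang \cite{BGLY} for weakly geometric rough paths, and to Boedihardjo and Chevyrev \cite{BC} for the branched rough paths of \cite{Gub}.

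The rough path proofs rely on freeness. In \cite{BGLY}, one uses that the integral of a polynomial in the signature is again a polynomial in the signature. In \cite{BC}, one reduces to this case because the Lie algebra of rooted trees is free. Both properties fail for multi-indices, and we know of no earlier uniqueness theorem for them. Our main result is that the conclusion holds nevertheless.

\begin{theorem}\label{main}
Let $d\ge1$, $\gamma\in(0,1]$, and let $X$ be a multi-index $\gamma$-rough path on $[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(i)] The signature of $X$ is trivial.
\item[(ii)] The time-one map of \eqref{rde} is the identity for every $f\in\CE$.
\item[(iii)] The path $X$ is tree-like.
\end{enumerate}
Hence two multi-index rough paths have the same signature if and only if the first, followed by the reverse of the second, is tree-like.
\end{theorem}

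Here $\CE$ is the space of entire functions $f:\C\to\C^d$ which are real on $\R$ and bounded on every horizontal strip. A path is tree-like when it factors through a loop in a real tree. The substance of the theorem is that (i) implies (iii). The main object in the proof is the first variation
\[
R_t(g)=\frac{\partial_\epsilon\, y_t^{f+\epsilon g}\big|_{\epsilon=0}}{\partial_{y_0}y_t^f},
\]
which is a distribution in $g$ supported on the range of the solution. Suppose that the signature is trivial and that $(f,y_0)$ is generic. We first show that every level which the solution crosses is reached at two times $s<t$ such that $R_t-R_s$ is supported at this level alone. We then show that such a continuum of increments contains a trivial one. The principal statements are the following.
\begin{itemize}
\item Separation of the contributions to the first variation: Proposition~\ref{separation}.
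\item Existence of local increments: Propositions~\ref{existence}, \ref{allorders}.
\item Triviality of a local increment: Proposition~\ref{rigidity}.
\item Recovery of a path from one scalar equation, and universal approximation: Corollaries~\ref{oneequation}, \ref{universal}.
\item Sharp thresholds for geometric and branched rough paths: Theorem~\ref{classical}.
\end{itemize}

In comparison to \cite{GMT}, where the signature of a path of bounded variation is reconstructed up to order $m$ from the flow of an equation in dimension at least $m-1$, we stay in dimension one. Reconstruction order by order is then impossible, and our theorem gives no inversion formula. The proof of Proposition~\ref{separation} adapts the analytic wave front set argument for support theorems of Boman and Quinto \cite{BQ}, which comes from H\"ormander's proof of Holmgren's theorem \cite{Hor}. It uses the Gaussian wave packets of analytic microlocal analysis \cite{Sjo}. Section~\ref{Sec5} borrows ideas from the classical theorems of Morse--Sard and Cartier--Milnor--Moore. The forms that we need are proved below.

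The paper is organised as follows. In Section~\ref{Sec2}, we define multi-index rough paths and check that tree-like paths have trivial signature. In Section~\ref{Sec3}, we construct the flow of \eqref{rde} for complex vector fields, prove that (i) and (ii) are equivalent, and study the first variation. In Section~\ref{Sec4}, we associate to a loop a walk on a graph, show that this graph is a tree, and obtain local increments. In Section~\ref{Sec5}, we replace the rough dependence of these increments on time by a derivation of a field, and we conclude by comparing degrees of polynomials. In Section~\ref{Sec6}, we finish the proof of Theorem~\ref{main} and draw its consequences.

\section{Multi-index rough paths}\label{Sec2}

We use variables $z_{i,k}$ with $1\le i\le d$ and $k\ge0$, where $z_{i,k}$ stands for $f_i^{(k)}$. A multi-index is a monomial $z^\beta=\prod z_{i,k}^{\beta(i,k)}$. Its norm is its degree $|z^\beta|$, and it is \emph{populated} if
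\begin{equation}\label{population}
\sum_{i,k}(1-k)\beta(i,k)=1 .
\end{equation}
Thus a populated multi-index of norm $n$ carries $n-1$ derivatives in total. We write $\fg_n$ for the span of these multi-indices. Counting partitions of $n-1$ with $d$ colours gives $\dim\fg_n\le e^{O(\sqrt n)}$. The space $\fg=\bigoplus_{n\ge1}\fg_n$ is a graded Lie algebra for the commutator of the Novikov product:
\[
[P,Q]=P\,DQ-Q\,DP,\qquad D=\sum_{i,k}z_{i,k+1}\partial_{z_{i,k}} .
\]
The elementary differential $F_f[P](y)$ is obtained by substituting $f_i^{(k)}(y)$ for $z_{i,k}$ in $P$. The map $F_f$ is a Lie algebra morphism from $\fg$ to the vector fields on the line.

Let $G$ be the group of the elements $\exp L$, with $L\in\prod_n\fg_n$, equipped with the Baker--Campbell--Hausdorff product and the product topology. It is the character group of the Hopf algebra of \cite{LOT} in the case of ODEs. We write $L^{\le M}$ for the part of $L$ of degree at most $M$, and $G^M$ for the corresponding quotient of $G$. The $B$-series of $\exp L$ is
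\[
B(\exp L)=\sum_{m\ge1}\frac1{m!}(LD)^{m-1}L=\sum_{n\ge1}B_n(\exp L),\qquad B_n(\exp L)\in\fg_n .
\]
The series $\id+F_f[B(\exp L)]$ is the formal time-one map of $F_f[L]$. A product in $G$ corresponds to applying these maps from left to right. The terms of lowest degree of $L$ and $B(\exp L)$ agree, so $B$ vanishes only at the unit $\one$.

\begin{definition}\label{roughpath}
Let $\gamma\in(0,1]$ and $N=\lfloor1/\gamma\rfloor$. A \emph{multi-index $\gamma$-rough path} is a map $X:[0,1]\to G$ with $X_0=\one$ whose increments $X_{s,t}=X_s^{-1}X_t=\exp L_{s,t}$ satisfy
\[
|L^n_{s,t}|\le C_n|t-s|^{n\gamma},\qquad n\ge1,
\]
where $L^n_{s,t}$ is the component in $\fg_n$. Its \emph{signature} is $X_1$. The path is \emph{tree-like} if there are a real tree $\CT$ and a continuous loop $\xi:[0,1]\to\CT$ such that the image of $X_t$ in $G^N$ is a function of $\xi_t$.
\end{definition}

One often prescribes only the levels $n\le N$ and obtains the others from the extension theorem. Paths of finite $p$-variation are covered after a change of time, with $\gamma=1/p$. The definition of tree-like paths is that of \cite{BGLY}. Restrictions, reversals and finite concatenations of rough paths are rough paths.

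For $M\ge N$, the elements $X_{u,v}$ and $\exp L^{\le M}_{u,v}$ differ by $O(|v-u|^{(M+1)\gamma})$ in each degree, and $(M+1)\gamma>1$. Hence, along partitions of $[s,t]$ with mesh tending to zero,
\begin{equation}\label{product}
X_{s,t}=\lim\ \prod_j\exp L^{\le M}_{t_j,t_{j+1}} .
\end{equation}

\begin{example}
A smooth path $x$ in $\R^d$ lifts to the solution of $dX=X\sum_iz_{i,0}\,dx^i$. For $i\ne j$, the coefficient of $z_{l,0}z_{i,1}z_{j,1}$ in $B(X_1)$ is
\[
\int_{0<t_1<t_2<t_3<1}dx^l_{t_1}\big(dx^i_{t_2}dx^j_{t_3}+dx^j_{t_2}dx^i_{t_3}\big).
\]
Two trees have been merged into one multi-index.
\end{example}

The easy implication of Theorem~\ref{main} is proved as for words.

\begin{proposition}\label{easy}
A tree-like rough path has trivial signature.
\end{proposition}

\begin{proof}
Take a partition $(t_j)$ of $[0,1]$. The points $\xi_{t_j}$ span a finite tree, whose vertices we take to be these points and the branch points. On $[t_j,t_{j+1}]$, the loop $\xi$ visits in order the vertices of the segment from $\xi_{t_j}$ to $\xi_{t_{j+1}}$. We can therefore refine the partition so that consecutive times give equal or adjacent vertices. Now $L^{\le N}_{u,v}$ depends only on $(\xi_u,\xi_v)$ and changes sign when the two points are exchanged. A closed walk in a tree reduces to the empty walk by cancelling backtracks. So the product in \eqref{product} with $M=N$ equals $\one$ for arbitrarily fine partitions.
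\end{proof}

\section{Scalar flows and their first variation}\label{Sec3}

We fix a rough path $X$. For $M\ge N$, let $\mu^f_{s,t}$ be the time-one map of the vector field $F_f[L^{\le M}_{s,t}]$. The flow of \eqref{rde} is the limit of the compositions of these maps \cite{Bai,BBH}. We need a complex and scale invariant form of this construction, which follows from the argument of Davie \cite{Dav}. We write $\Disc(y,r)$ for the open disc of centre $y$ and radius $r$.

\begin{proposition}\label{flow}
There are $c,C>0$, depending only on $X$ and $M$, with the following property. Let $f$ be holomorphic on $\Disc(y,r)$, and suppose that $\varepsilon:=r^{-1}|t-s|^\gamma\sup|f|\le c$. Then the compositions of the maps $\mu^f$ along partitions of $[s,t]$ converge on $\Disc(y,r/2)$, uniformly in the point and in $f$. The limit $\phi^f_{s,t}$ does not depend on $M$, and
\[
|\phi^f_{s,t}-\id|\le Cr\varepsilon,\qquad|\phi^f_{s,t}-\mu^f_{s,t}|\le Cr\varepsilon^{M+1}.
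\]
\end{proposition}

\begin{proof}
By \eqref{population}, replacing $f$ with $r^{-1}f(y+r\,\cdot)$ reduces the statement to the unit disc. Put $\varepsilon_{u,v}=|v-u|^\gamma\sup|f|$. Cauchy's estimates and the Baker--Campbell--Hausdorff formula give, on $\Disc(0,4/5)$ and for $u\le v\le w$,
\[
|\mu_{u,v}-\id|+|\mu_{u,v}'-1|\le C\varepsilon_{u,v},\qquad
|\mu_{v,w}\circ\mu_{u,v}-\mu_{u,w}|\le C\varepsilon_{u,w}^{M+1}.
\]
Let $(x_j)$ be the discrete orbit of a point of $\Disc(0,2/3)$ along a partition $(t_j)$, and let $e_{i,l}=|x_l-\mu_{t_i,t_l}(x_i)|$. Then $e_{i,i+1}=0$ and, as long as the orbit stays in $\Disc(0,3/4)$,
\[
e_{i,l}\le(1+C\varepsilon)e_{i,j}+e_{j+1,l}+2C\varepsilon_{t_i,t_l}^{M+1},\qquad i\le j<l .
\]
Choose $j$ such that $[t_j,t_{j+1}]$ contains the midpoint of $[t_i,t_l]$. Since $2^{1-(M+1)\gamma}<1$, induction on $l-i$ gives $e_{i,l}\le C'\varepsilon_{t_i,t_l}^{M+1}$ when $c$ is small. This bound also keeps the orbit in $\Disc(0,3/4)$. By Cauchy's estimates, all compositions are then uniformly Lipschitz on $\Disc(0,3/5)$. Refining the partition, or increasing $M$, therefore changes the composition by $O(\sum_j\varepsilon_{t_j,t_{j+1}}^{M+1})$. This tends to zero with the mesh.
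\end{proof}

The suprema on horizontal strips make $\CE$ a Fr\'echet space. It is stable under differentiation and translation. It contains the functions with components $y^ke^{-y^2}$, so its elements have arbitrary finite jets at finitely many real points. We write $\CE_\C$ for its complexification and $\Theta=\CE\times\R$.

For $f\in\CE$, composing over short intervals defines increasing diffeomorphisms $\phi^f_{s,t}$ of $\R$ for all $s\le t$. We set $\phi^f_{t,s}=(\phi^f_{s,t})^{-1}$, which is the flow of the reversed path. By Proposition~\ref{flow}, the function $(f,y)\mapsto\phi^f_{s,t}(y)$ is holomorphic on a neighbourhood of $\Theta$ in $\CE_\C\times\C$ which is independent of $s,t$. This function and its derivatives are continuous in $(s,t,f,y)$.

\begin{proposition}\label{faithful}
If $X_{s,t}=\one$, then $\phi^f_{s,t}=\id$ for all $f\in\CE$. Conversely, if the Taylor series of $g\mapsto\phi^{f+g}_{s,t}(a)-a$ at $g=0$ vanishes for one $(f,a)\in\Theta$, then $X_{s,t}=\one$.
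\end{proposition}

\begin{proof}
The convergence in Proposition~\ref{flow} is uniform over the fields $\lambda f$ with $\lambda\in\C$ small. Together with \eqref{product}, this gives
\begin{equation}\label{taylor}
\phi^{\lambda f}_{s,t}(y)=y+\sum_{n\ge1}\lambda^nF_f[B_n(X_{s,t})](y)
\end{equation}
for small $\lambda$. The first assertion follows by analytic continuation in $\lambda\in\R$. For the second, analytic continuation along lines gives $\phi^h_{s,t}(a)=a$ for all $h\in\CE$. Hence $F_h[B_n(X_{s,t})](a)=0$ for all $h$ and $n$. The jets of $h$ at $a$ are arbitrary, so $B(X_{s,t})=0$.
\end{proof}

In particular, (i) and (ii) of Theorem~\ref{main} are equivalent. For $\theta=(f,y_0)$ in $\Theta$ or close to it, we set
\[
y_t=\phi^f_{0,t}(y_0),\qquad J_t=\partial_{y_0}y_t,\qquad R_t(g)=J_t^{-1}\partial_gy_t,
\]
where $\partial_g$ is the derivative with respect to $f$ in the direction $g$. For real $\theta$ one has $J_t>0$. The chain rule gives
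\begin{equation}\label{increment}
R_{s,t}(g):=R_t(g)-R_s(g)=J_t^{-1}(\partial_g\phi^f_{s,t})(y_s).
\end{equation}
If $I$ is a finite union of disjoint intervals $[s,t]$, we write $R_I$ for the sum of the $R_{s,t}$.

\begin{proposition}\label{variation}
Let $K=\lceil1/\gamma\rceil$. The following hold with constants uniform in $s\le t$ and locally uniform in $\theta$.
\begin{enumerate}
\item[(a)] For complex $\theta$ near $\Theta$, for $g\in\CE_\C$ and $0<r\le1$,
\[
|R_{s,t}(g)|\le Cr^{-K}\sup\{|g(w)|:\operatorname{dist}(w,y([s,t]))\le r\}.
\]
\item[(b)] For $\theta\in\Theta$, the form $R_{s,t}$ is a distribution supported in $y([s,t])$. For every smooth $g$, the number $R_{s,t}(g)$ is continuous in $(s,t,\theta)$.
\item[(c)] If $\theta\in\Theta$ depends analytically on $\epsilon\in\R^m$ and $g$ is smooth, then $R_{s,t}(g)$ is smooth in $\epsilon$. Its derivatives of order $n\ge0$ are $O(\|g\|_{C^{K+n+2}})$, the norm being taken on a fixed compact interval.
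\end{enumerate}
\end{proposition}

\begin{proof}
For (a), normalise the supremum to be $1$. Cut $[s,t]$ into $O(r^{-1/\gamma})$ intervals $[u,v]$ such that Proposition~\ref{flow} applies on $\Disc(y_u,r)$ to $f+\lambda g$ for all $|\lambda|\le1$. Cauchy's estimate in $\lambda$ gives $|(\partial_g\phi^f_{u,v})(y_u)|\le C$, and we sum \eqref{increment} over the intervals.

Now take for $g$ the function $e^{\ii\xi y}$ times a basis vector, and $r=(1+|\xi|)^{-1}$. For real $\theta$ and $\xi\in\C$, the resulting bound is the Paley--Wiener--Schwartz condition \cite[Thm.~7.3.1]{Hor} for a distribution supported in the interval $y([s,t])$. This distribution agrees with $R_{s,t}$ on $\CE$. Indeed, both are continuous for locally uniform convergence on $\C$, and the exponentials span a dense subspace for this topology.

For real $\xi$, the bound $C(1+|\xi|)^K$ persists when $\epsilon$ has an imaginary part of size $c(1+|\xi|)^{-1}$. The derivatives of order $n$ in $\epsilon$ are therefore $O((1+|\xi|)^{K+n})$. After multiplying $g$ by a cutoff, Fourier inversion gives (c) and the continuity in (b).
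\end{proof}

\begin{example}\label{smooth}
For a smooth path $x$, one has $R_{s,t}(g)=\int_s^tJ_u^{-1}g(y_u)\cdot dx_u$. Suppose that $X_1=\one$, so that $R_{0,1}=0$. Suppose also that the solution crosses an interval of levels exactly twice, with nonzero speed. Then $J^{-1}dx/dy$ is the same on the two crossings. Since $f\cdot dx/dy=1$, so is $dx/dy$, and the path retraces itself. A rough path has no such isolated crossings in general.
\end{example}

The next proposition says that two parts of the solution which move in opposite directions cannot cancel each other's first variation.

\begin{proposition}\label{separation}
Let $H\subset\R$ be an open half-line, and let $I^+,I^-$ be finite unions of disjoint compact intervals of $[0,1]$. Let $\theta_\epsilon=\theta+\epsilon\dot\theta$ be a line in $\Theta$ such that, at $\epsilon=0$,
\[
\partial_\epsilon y_t>0\ \text{ for }t\in I^+,\qquad\partial_\epsilon y_t<0\ \text{ for }t\in I^- .
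\]
If $R_{I^+}+R_{I^-}$ vanishes on $H$ for all small real $\epsilon$, then $R_{I^+}$ vanishes on $H$ at $\epsilon=0$.
\end{proposition}

\begin{proof}
We treat one of the $d$ components at a time. Since $R_{I^+}$ has compact support, it is enough to prove that it is real analytic near every $a\in H$. Set
\[
k_\lambda(x)=(1+\ii x)e^{\lambda(\ii x-x^2)},\qquad u_\pm(\epsilon)=R_{I^\pm}\big(k_\lambda(\cdot-w)\big),
\]
where $w\in\C$ is near $a$ and $R_{I^\pm}$ is computed at $\theta_\epsilon$. The functions $u_\pm$ are holomorphic on a disc $|\epsilon|\le\rho$ independent of $\lambda$ and $w$. For bounded $x$,
\begin{equation}\label{packet}
|k_\lambda(x)|\le C\exp\big(\lambda(-\im x+(\im x)^2-(\re x)^2)\big).
\end{equation}
Let $\lambda\ge1$ and $A=C\lambda^{K+2}e^{C\lambda|w-a|}$. For $\rho$ small, we claim that
\begin{align}
|u_\pm(\epsilon)|&\le Ae^{C\lambda}&&\text{for all }\epsilon,\label{b1}\\
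|u_\pm(\epsilon)|&\le Ae^{-c\lambda|\im\epsilon|}&&\text{if }\pm\im\epsilon\ge0,\label{b2}\\
|u_+(\epsilon)+u_-(\epsilon)|&\le Ae^{-c\lambda}&&\text{if }\epsilon\text{ is real}.\label{b3}
\end{align}
The first two bounds follow from \eqref{packet} and Proposition~\ref{variation}(a) with $r=1/\lambda$. For \eqref{b2}, note that $y_t$ is real for real $\epsilon$. The hypothesis therefore gives $2c|\im\epsilon|\le\im y_t\le1/2$ when $t\in I^\pm$ and $\pm\im\epsilon\ge0$. The third bound follows from Proposition~\ref{variation}(c) with $n=0$, because the support of $R_{I^+}+R_{I^-}$ stays at a positive distance from $a$.

Apply the two-constants theorem to $u_++u_-$ on the upper and lower half-discs, with \eqref{b1} and \eqref{b3}. The harmonic measure of the diameter tends to $1$ at the centre. So \eqref{b3} holds, with a smaller $c$, on a complex disc $|\epsilon|\le\rho'$ independent of $\lambda$. Combined with \eqref{b2}, this gives $|u_+(\epsilon)|\le2Ae^{-c\lambda|\im\epsilon|}$ on the whole circle $|\epsilon|=\rho'$. Since $\log|u_+|$ is subharmonic, we obtain $|u_+(0)|\le2Ae^{-c'\lambda}$ with $c'>0$.

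Consequently, at $\epsilon=0$, the integral $\int_0^\infty R_{I^+}(k_\lambda(\cdot-w))\,d\lambda$ is holomorphic for $w$ near $a$. For $-1<\im w<0$, one has
\[
\int_0^\infty k_\lambda(y-w)\,d\lambda=\frac{\ii}{y-w},
\]
with convergence in $C^\infty(\R)$. Thus the Cauchy transform of $R_{I^+}$ extends holomorphically across $a$ from the lower half-plane. By complex conjugation, it also extends from the upper half-plane. A compactly supported distribution is a constant multiple of the jump of its Cauchy transform. Hence $R_{I^+}$ is real analytic near $a$.
\end{proof}

\section{Local increments of a loop}\label{Sec4}

For rational $s,t$ and an open half-line $H$ with rational endpoint, the set of $\theta\in\Theta$ for which $R_{s,t}$ vanishes on $H$ is closed. We call $\theta$ \emph{generic} if it lies on the boundary of none of these sets. By Baire's theorem, generic points are dense. At a generic point, each such vanishing persists in a neighbourhood.

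\begin{definition}
A pair $s\le t$ is \emph{local} for $\theta$ if $y_s=y_t$ and $R_{s,t}$ is supported in $\{y_s\}$.
\end{definition}

By Proposition~\ref{variation}(b), local pairs form a closed set.

\begin{proposition}\label{existence}
Suppose that $X_1=\one$, that $\theta$ is generic and that $y_0<a<y_{t^*}$. Then there is a local pair with $s<t^*<t$ and $y_s=a$.
\end{proposition}

\begin{proof}
Take rational numbers with $y_0<b<a<b'<y_{t^*}$, and set $V=(-\infty,b)$ and $U=(b',\infty)$. By Proposition~\ref{faithful}, we have $y_1=y_0$ and $R_1=R_0=0$. There are rational times $0=t_0<\dots<t_{n+1}=1$, with $n$ even, such that on $I_j=[t_j,t_{j+1}]$
\[
y<b'\ \text{ if $j$ is even},\qquad y>b\ \text{ if $j$ is odd}.
\]
To find them, take the alternate hitting times of two levels in $(b,b')$, starting with the higher level, and move them slightly. Note that $y_{t_j}\in(b,b')$ for $1\le j\le n$.

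By Proposition~\ref{variation}(b), the distribution
\[
p_j=R_t|_U\quad(j\text{ even}),\qquad p_j=R_t|_V\quad(j\text{ odd})
\]
does not depend on $t\in I_j$. We regard distributions on $U$ and on $V$ as different objects. Let $\Gamma$ be the simple graph whose vertices are the distinct $p_j$ and whose edges are the pairs $\{p_{j-1},p_j\}$. Then $p_0,\dots,p_n$ is a closed walk on $\Gamma$.

We first prove a cancellation rule. If $i<l$ and $p_i=p_l$, then for every vertex $q$ of the other parity
\begin{equation}\label{cancel}
\sum_{i<j<l,\ p_j=q}(p_{j+1}-p_{j-1})=0 .
\end{equation}
Suppose that $i$ and $l$ are even. In the odd case one exchanges $U$ and $V$. The equality $p_i=p_l$ says that $R_{t_i,t_l}$ vanishes on $U$. Since $\theta$ is generic, this remains true near $\theta$. The even intervals contribute nothing on $U$. Hence the sum of the $R_{I_j}$ over the odd $j$ between $i$ and $l$ vanishes on $U$ for all parameters near $\theta$.

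Choose $g_0\in C_c^\infty(V;\R^d)$ on which distinct odd vertices take distinct values, and let $c\in\R$ be none of these values. For odd $j$ and $t\in I_j$, one has $R_t(g_0)=p_j(g_0)$. Let $g\in\CE$ be the convolution of $g_0$ with a narrow Gaussian, so that $R_t(g)$ is uniformly close to $R_t(g_0)$. In the direction $\dot\theta=(g,-c)$,
\[
\partial_\epsilon y_t=J_t\,(R_t(g)-c)
\]
has the sign of $p_j(g_0)-c$ on $I_j$. By Proposition~\ref{separation}, the sum of the $R_{I_j}$ over the odd $j\in(i,l)$ with $p_j(g_0)>c$ vanishes on $U$. Take $c$ just below and just above $q(g_0)$ and subtract. Since $R_{I_j}|_U=p_{j+1}-p_{j-1}$, we get \eqref{cancel}.

We next show that $\Gamma$ is a tree. Otherwise, let $l$ be the first index at which the walk has traced a cycle. Then $p_l=p_i$ for some $i<l$, and the edge $\{p_{l-1},p_l\}$ has not been used before. Put $q=p_{l-1}$, and let $j_1<\dots<j_m=l-1$ be the visits to $q$ between $i$ and $l$. Up to the index $l-1$, the walk runs in a tree. Each excursion from $q$ thus leaves and returns along the same edge, that is $p_{j_k+1}=p_{j_{k+1}-1}$. The sum \eqref{cancel} telescopes to $p_l-p_{j_1-1}=0$. So the edge $\{q,p_l\}$ was already used at the step $j_1$, a contradiction.

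Finally, $t^*$ lies in the interior of an odd interval $I_{j^*}$, and $p_{j^*}\ne p_0$. Since $\Gamma$ is a tree, the two parts of the walk before and after $j^*$ share an edge. The edge $\{p_{j-1},p_j\}$ consists of the restrictions of $R_{t_j}$ to $U$ and to $V$. We have thus found $s<t^*<t$ such that $y_s$, $y_t$ and the support of $R_{s,t}$ lie in $[b,b']$. We let $b$ and $b'$ tend to $a$ and extract a convergent subsequence. The limiting pair is local, and both times differ from $t^*$ because $a\ne y_{t^*}$.
\end{proof}

At a generic point, locality passes from the first variation to all the others.

\begin{proposition}\label{allorders}
Let $\theta=(f,y_0)$ be generic, let $(s,t)$ be local and let $a=y_s$. Then $\partial_{g_1}\cdots\partial_{g_n}\phi^f_{s,t}(a)$ depends only on the jets of order $K+n+1$ of $g_1,\dots,g_n\in\CE$ at $a$.
\end{proposition}

\begin{proof}
Let $Z$ be a compact interval with rational endpoints which contains $a$ in its interior. Choose rational $s',t'$ so close to $s,t$ that $y$ stays in the interior of $Z$ between $s$ and $s'$ and between $t$ and $t'$. Then $R_{s',t'}$ is supported in $Z$. By genericity, this holds for all parameters near $\theta$. The same is therefore true of $R_{s,t}$.

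Consider $f_\epsilon=f+\sum_{j<n}\epsilon_jg_j$ and $\theta_\epsilon=(f_\epsilon,\phi^{f_\epsilon}_{s,0}(a))$. By \eqref{increment}, $\partial_g\phi^{f_\epsilon}_{s,t}(a)$ equals $J_tR_{s,t}(g)$ computed at $\theta_\epsilon$. By Proposition~\ref{variation}(c), its mixed derivative in $\epsilon_1,\dots,\epsilon_{n-1}$ at $0$ is a distribution in $g$ of order at most $K+n+1$. It is supported in every interval $Z$ as above, hence in $\{a\}$. This proves the statement for $g_n$, and the other arguments follow by symmetry.
\end{proof}

\section{Rigidity of local increments}\label{Sec5}

We would like to differentiate a local increment with respect to its level. This is not possible directly, since the pair $(s,t)$ may jump and the path is rough. We shall instead construct a derivation of a field generated by the Taylor coefficients of the increment. We begin with two algebraic lemmas. The first one reduces differential operators to derivations.

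\begin{lemma}\label{frobenius}
Let a real Lie algebra $\fl$ act by derivations on a commutative unital real algebra $\CA$. Let $\CI$ be a prime ideal, $\K$ the fraction field of $\CA/\CI$ and $\pi:\CA\to\K$ the natural map. Let $x\in\CA$. Suppose that some $\K$-linear combination $u$ of maps $\pi v_1\cdots v_n$, with $n\ge1$ and $v_j\in\fl$, satisfies $u(\CI)=0$ and $u(x)\ne0$. Then there are $v\in\K\otimes\fl$ and a derivation $\delta$ of $\K$ such that $\pi v=\delta\pi$ and $\delta\pi(x)=1$.
\end{lemma}

Here $\pi v$ stands for $\sum c_j\pi v_j$ when $v=\sum c_j\otimes v_j$.

\begin{proof}
Let $\mathcal D$ be the space of the $v\in\K\otimes\fl$ with $\pi v(\CI)=0$. Each of them induces a derivation $\bar v$ of $\K$ with $\pi v=\bar v\pi$. Let $\mathcal W$ be the ring of operators on $\K$ generated by these derivations and by the multiplications. Choose an ordered family $(b_j)$ in $\fl$ which gives a basis of $(\K\otimes\fl)/\mathcal D$, and write $b^\nu$ for the ordered monomials in the $b_j$.

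Every map $\pi v_1\cdots v_n$ is a finite sum $\sum_{|\nu|\le n}W_\nu\pi b^\nu$ with $W_\nu\in\mathcal W$. We prove this by induction, working modulo such sums with $|\nu|<n$. Taking commutators shows that the expression is symmetric in the $v_j$. Moreover, we can replace $v_1$ by the combination of the $b_j$ to which it is congruent, because $\pi vv_2\cdots v_n=\bar v\pi v_2\cdots v_n$ for $v\in\mathcal D$. Doing so for each factor proves the assertion.

Write $u=\sum W_\nu\pi b^\nu$, where only $b_1,\dots,b_q$ occur. The vectors $(\pi b_ih)_{i\le q}$ with $h\in\CI$ form a module over $\pi(\CA)$. They span $\K^q$, since no nontrivial combination of the $b_i$ lies in $\mathcal D$. Hence there are $h_1,\dots,h_q\in\CI$ such that the matrix $(\pi b_ih_j)$ is $c$ times the identity, with $c\ne0$. Let $n=|\nu|$ be maximal with $W_\nu\ne0$, and suppose that $n\ge1$. For all $a\in\CA$, the Leibniz rule gives
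\[
0=u(a\,h_1^{\nu_1}\cdots h_q^{\nu_q})=\nu!\,W_\nu(c^n\pi(a)).
\]
A differential operator on $\K$ which vanishes on $\pi(\CA)$ is zero. Indeed, its commutators with the elements of $\pi(\CA)$ are zero by induction on the order, so it is $\pi(\CA)$-linear. Hence $W_\nu=0$, a contradiction.

We conclude that $u=W_0\pi$, and $W_0(1)=u(1)=0$. If every $\bar v$ annihilated $\pi(x)$, we would have $u(x)=\pi(x)W_0(1)=0$. So some $\bar v$ does not, and we normalise it.
\end{proof}

For the second lemma, let $\K$ be a field of characteristic zero with a derivation $\delta$, and let $\zeta_{i,k}\in\K$ satisfy $\delta\zeta_{i,k}=\zeta_{i,k+1}$. Set $w_{i,k}=z_{i,k}-\zeta_{i,k}$. Let $\CO$ be the ring of formal sums $\sum_{n\ge0}T_n$, where $T_n$ is a homogeneous polynomial of degree $n$ in the $w_{i,k}$ over $\K$. Let $\fm$ be the ideal given by $T_0=0$. We extend $D$ to $\CO$ by $\K$-linearity, and $\delta$ by $\delta z_{i,k}=0$. These derivations commute, and
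\begin{equation}\label{shift}
(\delta+D)w_{i,k}=w_{i,k+1}.
\end{equation}
We say that an element has \emph{order} at most $m$ if it involves only variables $w_{i,k}$ with $k\le m$. We also use the Taylor shift $Q^{[\Phi]}=\sum_{n\ge0}\Phi^nD^nQ/n!$.

\begin{lemma}\label{algebraic}
Let $P,Q\in\K[z]$ be polynomials with $P(\zeta)=1$. If $\Phi\in\fm$ satisfies
\begin{equation}\label{transport}
\delta\Phi+P\,D\Phi=Q^{[\Phi]}-P,
\end{equation}
then $\Phi=0$.
\end{lemma}

\begin{proof}
The derivation $\CL=\delta+PD=(\delta+D)+(P-1)D$ preserves $\fm$. Hence \eqref{transport} gives $Q(\zeta)=1$. The idea is to express the displacement $\Phi$ as a time $T$ spent along the backward flow of $Q$.

Let $\tau$ be an indeterminate, $Q_\tau=\sum_n\tau^n\delta^nQ/n!$ and $\CN=\partial_\tau+Q_\tau D$. Solving order by order in $\tau$ gives a unique $Y\in\tau\CO[[\tau]]$ with $\CN Y=-Q_\tau$. It satisfies
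\begin{equation}\label{twoequations}
\partial_\tau Y=-Q_\tau(1+DY),\qquad\delta Y-\partial_\tau Y=Q^{[Y]}.
\end{equation}
The first identity is the definition. For the second, both sides equal $Q$ at $\tau=0$, so it suffices to see that $\CN$ annihilates them. The derivation $\delta-\partial_\tau$ annihilates $Q_\tau$ and commutes with $\CN$, which deals with the left-hand side. For the right-hand side, $\CN(Q^{[Y]})=(\CN Y+Q_\tau)(DQ)^{[Y]}=0$.

Since $Y=-Q\tau+O(\tau^2)$ and $Q$ is a unit of $\CO$, there is $T\in\fm$ with $Y(T)=\Phi$. Apply $\CL$ to this equality. Using \eqref{transport} and \eqref{twoequations}, we find
\[
Q^{[\Phi]}-P=\big(\delta Y+P\,DY+\CL T\,\partial_\tau Y\big)\big|_{\tau=T}
=Q^{[\Phi]}+\big(P\,DY-(1+\CL T)\,Q_\tau(1+DY)\big)\big|_{\tau=T}.
\]
The element $(1+DY)|_{\tau=T}$ is a unit, and therefore
\begin{equation}\label{key}
Q_T\,(1+\delta T+P\,DT)=P .
\end{equation}

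Let $m\ge1$ bound the orders of $P$ and $Q$, and hence those of all the $\delta^nQ$. We claim that $T$ has order less than $m$. Otherwise, let $T_n$ be the first homogeneous component of order $r\ge m$. Rewrite \eqref{key} as
\[
(\delta+D)T=P/Q_T-1-(P-1)DT
\]
and take the terms of degree $n$. By \eqref{shift}, the left-hand side has order exactly $r+1$. On the right-hand side, $P-1\in\fm$, so $DT_n$ contributes only through its part $\sum\zeta_{i,k+1}\partial_{w_{i,k}}T_n$ of degree $n-1$. The right-hand side thus has order at most $r$. This contradiction proves the claim.

Suppose now that $T\ne0$, and let $r$ be its exact order. Let $\mathcal R$ be the ring of formal power series in the $w_{i,k}$ with $k\le r$, which is an integral domain. Regard the terms of \eqref{key} as polynomials over $\mathcal R$ in the variables $w_{i,k}$ with $k>r$. This is legitimate for $Q_T$, because all the $\delta^nQ$ are combinations of the finitely many monomials $z^\beta$ occurring in $Q$. Now $\delta T\in\mathcal R$, while $DT$ has degree exactly one. The left-hand side of \eqref{key} therefore has degree at least $\deg P+1$, which is absurd. So $T=0$ and $\Phi=0$.
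\end{proof}

\begin{remark}
The last step uses that multi-indices are polynomials in the derivatives of $f$. With $\delta=0$ and $\zeta=0$, equation \eqref{key} has the rational solution $P=1$, $Q=(1+z_{1,1})^{-1}$, $T=z_{1,0}$.
\end{remark}

\begin{proposition}\label{rigidity}
Let $\theta=(f,y_0)$ be generic. Let $W$ be a compact set of local pairs such that $\{y_s:(s,t)\in W\}$ has positive Lebesgue measure. Then $X_{s,t}=\one$ for some $(s,t)\in W$.
\end{proposition}

\begin{proof}
(1) \emph{An algebra of functions.} Let $\Omega$ be the set of pairs $(x,\psi)$, where $x\in\R$ and $\psi=(\psi^h)_{h\in\CE}$ is a family of maps $\R\to\R$ such that $\psi^h(y)$ is smooth on finite-dimensional subspaces of $\CE\times\R$. Let $\CA$ be the algebra of the functions on $\Omega$ which are smooth functions of $x$ and of finitely many of the numbers
\[
\partial_y^l\partial_{g_1}\cdots\partial_{g_n}\psi^f(x),\qquad l,n\ge0,\quad g_j\in\CE .
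\]
Set $\fl=\fg\oplus\fg$, and write $e^{F}$ for the time-one map of a vector field $F$. An element $v=(P,Q)$ of $\fl$ acts on $\Omega$ by
\[
e^v(x,\psi)=\Big(e^{F_f[P]}(x),\ \big(e^{F_h[Q]}\circ\psi^h\circ e^{-F_h[P]}\big)_{h\in\CE}\Big).
\]
By the chain rule, each finite jet of the new family at the new point is a smooth function of $v$, of $x$ and of the corresponding jet of $\psi$ at $(f,x)$. Differentiation in $v$ at $0$ therefore gives an action of $\fl$ on $\CA$ by derivations. It respects the bracket because each $F_h$ does.

We evaluate $h\in\CA$ at $e=(s,t)\in[0,1]^2$ by setting $(x,\psi)=(y_s,\phi_{s,t})$. This gives a continuous function of $e$. If $e'=(s',t')$, then $y_{s'}=\phi^f_{s,s'}(y_s)$ and $\phi_{s',t'}=\phi_{t,t'}\circ\phi_{s,t}\circ\phi_{s',s}$. Fix $M\ge N$ with $(M+1)\gamma>2$. By Proposition~\ref{flow} and Cauchy's estimates, replacing the short flows with the maps $\mu$ changes every jet by $O(|e'-e|^{(M+1)\gamma})$. Taylor's formula then gives, uniformly in $e$ and $e'$,
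\begin{equation}\label{expansion}
h(e')-h(e)=\sum_{n=1}^M\frac{(v^nh)(e)}{n!}+O\big(|e'-e|^{(M+1)\gamma}\big),\qquad v=(L^{\le M}_{s,s'},L^{\le M}_{t,t'}).
\end{equation}

\medskip\noindent
(2) \emph{A derivation.} The subsets $E\subset W$ for which $x(E)$ is a null set form a proper ideal of sets. Choose an ultrafilter $\mathfrak U$ on $W$ which contains none of them. The elements of $\CA$ which vanish on a member of $\mathfrak U$ form a prime ideal $\CI$. We define $\K$ and $\pi$ as in Lemma~\ref{frobenius}, and we claim that the hypothesis of this lemma holds.

Suppose that it fails. Let $\mathcal U$ be the finite-dimensional real span of the products $v_1\cdots v_n$, where $1\le n\le M$ and the $v_j\in\fl$ have degree at most $M$. On $\K\otimes\mathcal U$, the linear form $u\mapsto\pi u(x)$ vanishes on the common kernel of the forms $u\mapsto\pi u(h)$ with $h\in\CI$. It is therefore a linear combination of them. Clearing denominators, we find $h_j\in\CI$, $a_j\in\CA$ and $a_0\notin\CI$ such that
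\[
a_0\,u(x)-\sum_{j=1}^qa_j\,u(h_j)\in\CI\qquad\text{for all }u\in\mathcal U .
\]
Since $\mathcal U$ has a finite basis, there is one $E\in\mathfrak U$ on which all these functions and all the $h_j$ vanish, and on which $a_0$ has no zero. Combining \eqref{expansion} for $x$ and for the $h_j$ gives
\[
a_0(e)\big(x(e')-x(e)\big)=O\big(|e'-e|^{(M+1)\gamma}\big),\qquad e,e'\in E .
\]
On each set $E\cap\{|a_0|>1/k\}$, the function $x$ is thus H\"older continuous with an exponent larger than $2$. Covering $[0,1]^2$ by small squares shows that the image of this set is null. Hence $x(E)$ is null, contrary to the choice of $\mathfrak U$.

Lemma~\ref{frobenius} now gives $v=(P,Q)\in\K\otimes\fl$ and a derivation $\delta$ with $\pi v=\delta\pi$ and $\delta\pi(x)=1$. For every smooth function $g$, the chain rule gives $\delta\pi(g(x))=\pi(g'(x))$. In particular, the elements $\zeta_{i,k}=\pi(f_i^{(k)}(x))$ satisfy $\delta\zeta_{i,k}=\zeta_{i,k+1}$. Moreover $P(\zeta)=\pi v(x)=1$.

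\medskip\noindent
(3) \emph{The equation.} We regard $\Psi=\psi^{f+g}(x)-x$ and $\Psi'=\partial_y\psi^{f+g}(x)-1$ as formal power series in $g\in\CE$ with coefficients in $\CA$. For $(P_0,Q_0)\in\fl$, the definition of the action gives
\begin{equation}\label{action}
(P_0,Q_0)\Psi=F_{f+g}[Q_0](x+\Psi)-(1+\Psi')\,F_{f+g}[P_0](x)+\Psi'\,F_f[P_0](x).
\end{equation}

On $W$, Proposition~\ref{allorders} shows that $\Psi$ is a series without constant term in the numbers $w_{i,k}=g_i^{(k)}(x)$. Its term of degree $n$ is a polynomial of order at most $K+n+1$. The coefficients are restrictions to $W$ of elements of $\CA$. Indeed, they can be computed by testing on the functions $y^ke^{-y^2}$, whose jets at $x$ form a basis depending smoothly on $x$. Applying $\pi$ to the coefficients defines $\Phi\in\fm$.

We identify the other terms of \eqref{action}. The flow commutes with translations, in the sense that $\phi^h_{s,t}(x+\eta)-\eta=\phi^{h(\cdot+\eta)}_{s,t}(x)$. Differentiating in $\eta$ shows that $\Psi'$ is the derivative of $\Psi$ in the direction $f'+g'$. Thus, under the substitution $w_{i,k}=\pi(g_i^{(k)}(x))$, the series $D\Phi$ becomes $\pi\Psi'$. By \eqref{shift}, the series $(\delta+D)\Phi$ becomes $\delta\pi\Psi=\pi v\Psi$. An element of $\CO$ is determined by these substitutions, since the jets above remain a basis over $\K$. Applying $\pi$ to \eqref{action} and using $\K$-linearity and $P(\zeta)=1$, we obtain
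\[
(\delta+D)\Phi=Q^{[\Phi]}-(1+D\Phi)P+D\Phi .
\]
This is \eqref{transport}, so $\Phi=0$ by Lemma~\ref{algebraic}.

Each coefficient of $\Psi$ therefore vanishes on a closed subset of $W$ which belongs to $\mathfrak U$. These sets have the finite intersection property, so they have a common point $(s,t)$ by compactness. Proposition~\ref{faithful} gives $X_{s,t}=\one$.
\end{proof}

\section{Uniqueness of the signature}\label{Sec6}

Together, the last two sections show that the outgoing and returning parts of a loop meet at intermediate levels.

\begin{proposition}\label{meeting}
Suppose that $X_1=\one$, and let $\theta\in\Theta$ satisfy $y_0<a_1<a_2<y_{t^*}$. Then there are $s\le t^*\le t$ such that $X_s=X_t$ and $y_s\in[a_1,a_2]$.
\end{proposition}

\begin{proof}
Assume first that $\theta$ is generic. Let $W$ be the compact set of the local pairs with $s\le t^*\le t$ and $y_s\in[a_1,a_2]$. By Proposition~\ref{existence}, every level of $[a_1,a_2]$ is attained, so Proposition~\ref{rigidity} applies. For general $\theta$, approximate by generic points and pass to a convergent subsequence of the pairs obtained.
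\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{easy} and \ref{faithful}, it remains to prove that (i) implies (iii). The set $\CT=X([0,1])$ is a Peano continuum, being a continuous image of $[0,1]$ in the metrisable space $G$. We show that it contains no simple closed curve.

Suppose that two arcs $C_1,C_2\subset\CT$ meet exactly in their common endpoints $X_u\ne X_v$. By Proposition~\ref{faithful}, we can choose $\theta=(f,y_0)$ with $y_u\ne y_v$, say $y_u<y_v$. The same proposition shows that $y_t=\chi(X_t)$ for a function $\chi$ on $\CT$, which is continuous by compactness. Fix $y_u<a_1<a_2<y_v$.

Cut $[0,1]$ into $n$ closed intervals of equal length. Let $C_i^n$ be the union of those of their images under $X$ which meet $C_i$. Since $C_i$ is connected, any two of these images are linked by a chain of them in which consecutive members intersect. Hence $X_u$ is joined to $X_v$ inside $C_i^n$ by a finite concatenation of pieces of $X$ and of their reversals. Follow such a path in $C_1^n$, return along one in $C_2^n$, and multiply on the left by $X_u^{-1}$. The result is a $\gamma$-rough path with trivial signature. Its solution with vector field $f$ and initial value $y_u$ is the value of $\chi$ at the current point of $\CT$. Proposition~\ref{meeting} gives a point of $C_1^n\cap C_2^n$ at which $\chi\in[a_1,a_2]$. Letting $n\to\infty$, we obtain such a point in $C_1\cap C_2=\{X_u,X_v\}$. This is impossible.

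Every Peano continuum has a compatible geodesic metric \cite{Bing}. A geodesic space without simple closed curves is a real tree. So $\CT$ is a real tree, and $X$ is a loop in it.
\end{proof}

One vector field, together with its multiples, already sees everything.

\begin{corollary}\label{oneequation}
There is a residual set of $f\in\CE$ with the following property. If two multi-index rough paths have the same time-one maps $\phi^{\lambda f}_{0,1}$ for all small real $\lambda$, then they are tree-like equivalent.
\end{corollary}

\begin{proof}
Let $P_1,\dots,P_m$ be a basis of $\fg_n$. The determinant of the matrix $(F_f[P_i](j))_{1\le i,j\le m}$ is a continuous polynomial in $f$. It is not identically zero, since the jets of $f$ at $1,\dots,m$ can be prescribed independently. So $F_f$ is injective on every $\fg_n$ for a residual set of $f$. For such $f$, the maps $\phi_{0,1}^{\lambda f}$ determine $B(X_1)$ by \eqref{taylor}. The series $B(X_1)$ determines $\log X_1$ degree by degree, and Theorem~\ref{main} applies.
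\end{proof}

We say that $X$ \emph{contains time} if the coefficient of $z_{1,0}$ in $\log X_t$ is $t$.

\begin{corollary}\label{universal}
Two injective multi-index rough paths with the same signature differ by a change of parametrisation. If both contain time, they are equal. On any set of rough paths containing time which is compact for uniform convergence in each degree, every continuous function is a uniform limit of polynomials in the coefficients of $B(X_1)$.
\end{corollary}

\begin{proof}
Apply the proof of Theorem~\ref{main} to the first path followed by the reverse of the second. The two paths are arcs with the same endpoints in a real tree, so they have the same image. A path containing time is injective, and its image determines its parametrisation. The last statement follows from the Stone--Weierstrass theorem.
\end{proof}

Weakly geometric and branched rough paths are given by Definition~\ref{roughpath} with $\fg$ replaced by another graded Lie algebra $\fh$. This is the free Lie algebra on $x_1,\dots,x_d$ in the first case, and the free pre-Lie algebra, spanned by labelled rooted trees, in the second. The morphism $\iota:\fh\to\fg$ with $\iota(x_i)=z_{i,0}$ associates to them a multi-index rough path, and hence a multi-index signature.

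\begin{theorem}\label{classical}
The multi-index signature determines the full signature of a weakly geometric $\gamma$-rough path if $\gamma>1/5$, and that of a branched $\gamma$-rough path if $\gamma>1/3$. The first statement fails for $\gamma\le1/5$ and $d\ge4$. The second fails for $\gamma\le1/3$ and $d\ge2$.
\end{theorem}

\begin{proof}
Suppose that $\iota$ is injective in degrees at most $N$. If $\iota X$ has trivial signature, it is tree-like by Theorem~\ref{main}. Then $X$ is tree-like too, because the definition involves only the first $N$ levels. The proof of Proposition~\ref{easy} is valid for $\fh$, so $X$ has trivial signature. We apply this to one path followed by the reverse of another. Conversely, if $P\ne0$ is homogeneous of degree $n\le N$ and $\iota P=0$, then $\exp(tP)$ is a $\gamma$-rough path with nontrivial signature and trivial image. It remains to find the lowest degree of $\ker\iota$.

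For trees, $\iota$ is bijective in degrees $1$ and $2$. In degree $3$, the linear trees labelled $(1,2,1)$ and $(2,1,1)$ from root to leaf have the same image $z_{1,1}z_{2,1}z_{1,0}$.

For the free Lie algebra the answer is classical, see for instance \cite{PR}, and we recall the verification. As $GL_d$-modules, the components of degrees $1$ to $4$ are the Schur modules $S_{(1)}$, $S_{(1,1)}$, $S_{(2,1)}$ and $S_{(3,1)}\oplus S_{(2,1,1)}$ \cite[Ch.~8]{Reu}, where those with more than $d$ rows are absent. The five modules contain respectively $x_1$, the three elements $(\operatorname{ad}x_1)^kx_2$ with $1\le k\le3$, and $[[x_1,x_2],[x_1,x_3]]$. None of these vanishes on the vector fields $(f_1,f_2,f_3)=(1,e^y,e^{2y})$. Since $\ker\iota$ is a submodule, it is zero in degrees at most $4$. For $d\ge4$, consider
\[
P=\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},x_1]]]] .
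\]
It is nonzero, because the word $x_2x_3x_4x_1x_1$ has coefficient $-1$. A nonzero expression which is alternating in four functions needs at least $0+1+2+3=6$ derivatives, whereas \eqref{population} allows only $4$. Hence $\iota P=0$.
\end{proof}

\begin{example}
The It\^o and Stratonovich lifts of Brownian motion have regularity above $1/3$. Theorem~\ref{classical} applies to them pathwise: the multi-index signature determines the iterated integrals indexed by all rooted trees.
\end{example}

\end{document}
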